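\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\MSE}{\mathrm{MSE}}

\title{\textbf{\textsc{A Short Proof of the Mean Squared Error Expansion
for Kernel Estimators of Spot Volatility}}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The accuracy of a kernel estimator of spot volatility depends on its
bandwidth and kernel. Figueroa-L\'opez and Li made this dependence explicit
by finding the two leading terms of the Mean Squared Error (MSE) when the
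variance process has a locally homogeneous covariance. In this work, their
expansion is derived from the conditional bias-variance identity, two
elementary inequalities, and dominated convergence. The assumptions on the
model are unchanged. Those on the kernel are weakened to bounded variation
and an absolute moment of half the order previously required. The integrated
MSE, the approximated optimal bandwidth, and the optimality of the
exponential kernel for Brownian type volatilities follow in a few lines each.
\end{abstract}

\section{Introduction}

High frequency prices make it possible to estimate the variance of an asset
at a single instant, by averaging nearby squared returns with kernel weights.
A narrow window contains few returns, while a wide one allows the volatility
to move. Choosing the window and the weights well requires the size of both
errors, constants included.

Foster and Nelson \cite{FN} studied this tradeoff for rolling window
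estimators and identified exponential weights as optimal. Fan and Wang
\cite{FW} and Kristensen \cite{Kr} proved asymptotic normality for general
kernels, and the latter also treated bandwidth selection under pathwise
smoothness conditions. Figueroa-L\'opez and Li \cite{FL} replaced pathwise
smoothness by a scaling condition of order $\gamma$ on the covariance of the
variance process, which covers Brownian, fractional, and deterministic models
together. Their main result (Theorem 3.1 therein) states that, for sampling
interval $\Delta$, bandwidth $h$, and kernel $K$, the MSE at time $\tau$ is
\[
2\frac{\Delta}{h}\E[\sigma_\tau^4]\int K^2(x)\,dx
+h^\gamma L(\tau)\iint K(x)K(y)C_\gamma(x,y)\,dx\,dy
+o\Big(\frac{\Delta}{h}\Big)+o(h^\gamma),
\]
where $L$ and $C_\gamma$ describe the local covariance. This approach was
extended to thresholded estimators in \cite{FLN}. Central limit theorems
allowing leverage, jumps, and noise were obtained in \cite{FWu}.

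The proof in \cite{FL} expands the MSE as a double sum over pairs of returns.
It then makes repeated use of two multivariate approximation lemmas, one for
the discretization error and one for the smoothing error (Lemmas 2.2 and 2.3
therein, proved in Appendix B). The terms involving the drift are examined
separately in Appendix C. We know of no shorter proof in the
literature.\footnote{All numbering and comparisons refer to the December 2016
arXiv text of \cite{FL}. We have not examined the journal version.}

In the present work, we remove the need for both lemmas and for the separate
treatment of the drift. The main point is to discretize \emph{before}
squaring. Given the drift and the volatility, the bias is a single integral
against a step version of $K$, plus a small drift term. Replacing the step
function by $K$ changes the bias by $O(\Delta/h)$ in $L^2$. As the bias itself
tends to zero, its square changes by only $o(\Delta/h)$. Hence the
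discretization error never has to be expanded, and no derivative of $K$
appears. Once the volatility is extended by zero outside the sampling period,
one inequality dominates its increments on the whole line. Thus no splitting
into central, tail, and boundary regions is needed either.

The ingredients are classical. Conditioning on the volatility to compute the
moments of squared returns is the method of Barndorff-Nielsen and Shephard
\cite{BNS}, and it is also used in \cite{Kr} and \cite{FL}. Bounding a Riemann
sum error by the total variation can be found in P\'olya and Szeg\H{o}
\cite[Part II, Chapter 1]{PS}. Passing to the limit in a rescaled kernel
integral is standard in kernel smoothing (cf.\ Parzen \cite{Pa}). Our
contribution is their arrangement into a short proof. No result of the works
above is assumed.

Section 2 sets out the model and the two inequalities. Section 3 proves the
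expansion and deduces the approximated optimal bandwidth. Section 4 treats the
choice of kernel in the Brownian case.

\section{The Estimator and the Assumptions}

We first describe the model, then the conditions on the volatility, and
finally those on the kernel. Throughout, $\|\cdot\|$ is the norm of
$L^2(\mathbb{P})$, and integrals without limits are over $\R$.

\subsection{Framework}

On a filtered probability space, let the log price satisfy
\begin{equation}\label{model}
dX_t=\mu_t\,dt+\sigma_t\,dB_t,\qquad 0\le t\le T,
\end{equation}
where $B$ is a standard Brownian motion and $\mu,\sigma$ are progressively
measurable. Write $V_t=\sigma_t^2$, $\Delta=T/n$, $t_i=i\Delta$, and
$\Delta_iX=X_{t_i}-X_{t_{i-1}}$. For a fixed $\tau\in(0,T)$, the estimator and
its error are
\[
\hat\sigma^2_\tau=\sum_{i=1}^n\frac1h
K\Big(\frac{t_{i-1}-\tau}{h}\Big)(\Delta_iX)^2,
\qquad
\MSE_{\tau,n,h}=\|\hat\sigma_\tau^2-V_\tau\|^2 .
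\]
Limits are taken as $h\to0$ and $\varepsilon:=\Delta/h\to0$, with no further
relation between the two. In particular, $\Delta=h\varepsilon=o(\varepsilon)$.

We set $\mu_t=\sigma_t=0$ for $t\notin[0,T]$, so that $X$ is constant before
$0$ and after $T$. All sums may then run over $i\in\mathbb{Z}$, the added
terms being zero.

\subsection{Conditions on the Volatility Process}

The next three conditions are Assumptions 1, 2, and 4 of \cite{FL}. The last
one is needed here only at the time $\tau$.

\begin{assumption}\label{A1}
The pair $(\mu,\sigma)$ and the Brownian motion $B$ are independent.
\end{assumption}

\begin{assumption}\label{A2}
For some $M<\infty$, we have $\E[\mu_t^4+\sigma_t^4]\le M^2$ on $[0,T]$.
\end{assumption}

\begin{assumption}\label{A3}
There are $\gamma>0$, $L(\tau)\ge0$, and a function
$C_\gamma:\R^2\to\R$, not identically zero, such that
$C_\gamma(hr,hs)=h^\gamma C_\gamma(r,s)$ for all $h>0$ and
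\begin{equation}\label{cov}
\E[(V_{\tau+r}-V_\tau)(V_{\tau+s}-V_\tau)]
=L(\tau)C_\gamma(r,s)+o\big((r^2+s^2)^{\gamma/2}\big),\qquad r,s\to0 .
\end{equation}
\end{assumption}

Our first inequality turns this local condition into a global bound.

\begin{lemma}\label{L1}
Under Assumptions \ref{A2} and \ref{A3}, there is $c<\infty$ such that
\begin{equation}\label{holder}
\|V_{\tau+r}-V_\tau\|\le c|r|^{\gamma/2}\qquad\text{for all } r\in\R .
\end{equation}
\end{lemma}

\begin{proof}
Since $C_\gamma(r,r)=|r|^\gamma C_\gamma(\pm1,\pm1)$, taking $s=r$ in
\eqref{cov} gives the bound for $|r|$ at most some $\delta>0$. For
$|r|>\delta$, the left side is at most $2M\le2M(|r|/\delta)^{\gamma/2}$.
\end{proof}

\subsection{Conditions on the Kernel and a Preliminary Result}

\begin{assumption}\label{A4}
The function $K:\R\to\R$ is integrable with $\int K(x)\,dx=1$, its total
variation $\TV(K)$ is finite, and $\int|K(x)||x|^{\gamma/2}dx<\infty$.
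\end{assumption}

Such a kernel is bounded. It may change sign, jump, and have unbounded
support.

\begin{remark}
Every kernel allowed by Assumption 5 of \cite{FL} satisfies Assumption
\ref{A4}. Those kernels are Lipschitz on an interval and vanish outside it,
with $\int|K'|<\infty$. Their total variation is therefore $\int|K'|$ plus the
finite jumps at the endpoints. They also satisfy
$\int|K(x)||x|^\gamma dx<\infty$, and $|x|^{\gamma/2}\le1+|x|^\gamma$. We do
not use the other requirements of that assumption, which concern the decay of
$K$, the variation of $|K'|$, and the positivity of
$\iint K(x)K(y)C_\gamma(x,y)\,dx\,dy$.
\end{remark}

The change of variable $t=\tau+hx$ maps $[t_{i-1},t_i)$ to the cell
$I_i=[x_i,x_i+\varepsilon)$, where $x_i=(t_{i-1}-\tau)/h$. These cells
partition $\R$. Define the \emph{step kernel} $k$ by $k(x)=K(x_i)$ for
$x\in I_i$.

\begin{lemma}\label{L2}
Under Assumption \ref{A4},
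\begin{equation}\label{step}
\int|k(x)-K(x)|\,dx\le\varepsilon\,\TV(K).
\end{equation}
\end{lemma}

\begin{proof}
On $I_i$, which has length $\varepsilon$, the integrand is at most the
variation of $K$ over $[x_i,x_{i+1}]$. These variations add up to $\TV(K)$.
\end{proof}

\begin{remark}
In general, the discretization error has no first order coefficient. Take
$K=\frac12 1_{(-1,1)}$, $\tau=T/2$, $n$ even, and $h=(j+\theta)\Delta$ with
$j\in\mathbb{N}$ and $0<\theta<1$. Exactly $2j+1$ of the $x_i$ lie in $(-1,1)$,
so $\int k-\int K=(\frac12-\theta)\varepsilon$. Lemma 2.2 of \cite{FL}, with
$f\equiv1$, would give $o(\varepsilon)$ here, so its coefficient needs a
correction for kernels with jumps. The MSE expansion is unaffected, since the
bound \eqref{step} suffices for it.
\end{remark}

\section{Approximation of the MSE and Bandwidth Selection}

Assumptions \ref{A1}--\ref{A4} are in force in this section. We derive the
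expansion in three steps, record it as Theorem \ref{main}, and then minimize
its leading terms in $h$.

\subsection{Derivation of the Expansion}

\subsubsection*{Step 1. An exact decomposition}

Let $\mathscr{G}$ be the $\sigma$-field generated by $(\mu,\sigma)$, and put
\[
m_i=\frac1\Delta\int_{t_{i-1}}^{t_i}\mu_t\,dt,\qquad
v_i=\frac1\Delta\int_{t_{i-1}}^{t_i}V_t\,dt .
\]
By Jensen's inequality, $\|m_i^2\|\le M$ and $\|v_i\|\le M$. By Assumption
\ref{A1}, given $\mathscr{G}$ the stochastic integrals in \eqref{model} are
Wiener integrals. The returns $\Delta_iX$ are thus conditionally independent,
with laws $N(\Delta m_i,\Delta v_i)$. The square of an $N(a,s)$ variable has
mean $s+a^2$ and variance $2s^2+4a^2s$, whence
\[
\E[\hat\sigma_\tau^2\mid\mathscr{G}]
=\varepsilon\sum_iK(x_i)(v_i+\Delta m_i^2),\qquad
\mathrm{Var}(\hat\sigma_\tau^2\mid\mathscr{G})
=\varepsilon^2\sum_iK^2(x_i)(2v_i^2+4\Delta m_i^2v_i).
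\]
Let $D=\E[\hat\sigma_\tau^2\mid\mathscr{G}]-V_\tau$ be the conditional bias,
and let $q(x)=\E[2v_i^2+4\Delta m_i^2v_i]$ for $x\in I_i$. Since $V_\tau$ is
$\mathscr{G}$-measurable,
\begin{equation}\label{exact}
\MSE_{\tau,n,h}
=\E[\mathrm{Var}(\hat\sigma_\tau^2\mid\mathscr{G})]+\|D\|^2
=\varepsilon\int k^2(x)q(x)\,dx+\|D\|^2 .
\end{equation}

\subsubsection*{Step 2. The variance}

As $\E[m_i^2v_i]\le M^2$, we have $0\le q\le(2+4T)M^2$. Fix $x$ and let $I_i$
be the cell containing it. Every $t\in[t_{i-1},t_i]$ lies within $h|x|+\Delta$
of $\tau$, so \eqref{holder} gives
$\|v_i-V_\tau\|\le c(h|x|+\Delta)^{\gamma/2}\to0$. Hence
$q(x)\to2\E[V_\tau^2]$. Moreover, $|k^2-K^2|\le2\sup|K|\cdot|k-K|$. By
\eqref{step} and dominated convergence,
\begin{equation}\label{var}
\int k^2q\,dx=\int K^2q\,dx+O(\varepsilon)
\;\longrightarrow\;2\E[\sigma_\tau^4]\int K^2dx .
\end{equation}

\subsubsection*{Step 3. The bias}

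Since $\varepsilon v_i=\int_{I_i}V_{\tau+hx}\,dx$ and $\int K=1$, we have
$D=S+R$, where
\[
S=\int K(x)(V_{\tau+hx}-V_\tau)\,dx,\qquad
R=\int\big(k(x)-K(x)\big)V_{\tau+hx}\,dx
+\Delta\,\varepsilon\sum_iK(x_i)m_i^2 .
\]
Minkowski's inequality and \eqref{step} give
$\|R\|\le M\int|k-K|+M\Delta\int|k|=O(\varepsilon)$. Next, let
\[
\Gamma_h(x,y)=h^{-\gamma}\,\E[(V_{\tau+hx}-V_\tau)(V_{\tau+hy}-V_\tau)] .
\]
By \eqref{cov} and homogeneity, $\Gamma_h(x,y)\to L(\tau)C_\gamma(x,y)$ for
each $(x,y)$. By \eqref{holder} and the Cauchy--Schwarz inequality,
$|\Gamma_h(x,y)|\le c^2|x|^{\gamma/2}|y|^{\gamma/2}$, and this bound is
integrable against $|K(x)K(y)|$. Fubini's theorem and dominated convergence
yield
\begin{equation}\label{bias}
h^{-\gamma}\|S\|^2=\iint K(x)K(y)\Gamma_h(x,y)\,dx\,dy
\;\longrightarrow\;\iint K(x)K(y)L(\tau)C_\gamma(x,y)\,dx\,dy .
\end{equation}
In particular $\|S\|=O(h^{\gamma/2})$, and therefore
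\begin{equation}\label{cross}
\big|\,\|D\|^2-\|S\|^2\big|\le\|R\|\big(2\|S\|+\|R\|\big)
=O(\varepsilon h^{\gamma/2}+\varepsilon^2)=o(\varepsilon).
\end{equation}

Substituting \eqref{var}, \eqref{bias}, and \eqref{cross} into \eqref{exact}
proves the following result, which contains Theorem 3.1 of \cite{FL}.

\begin{theorem}\label{main}
Let $\tau\in(0,T)$, and let the model \eqref{model} and the kernel $K$ satisfy
Assumptions \ref{A1}--\ref{A4}. Then, as $h\to0$ and $\Delta/h\to0$,
\begin{equation}\label{expansion}
\begin{split}
\MSE_{\tau,n,h}
&=2\frac{\Delta}{h}\E[\sigma_\tau^4]\int K^2(x)\,dx
+h^\gamma L(\tau)\iint K(x)K(y)C_\gamma(x,y)\,dx\,dy\\
&\quad+o\Big(\frac{\Delta}{h}\Big)+o(h^\gamma),
\end{split}
\end{equation}
where the second term is read as zero if $L(\tau)=0$. In particular,
$\hat\sigma_\tau^2\to\sigma_\tau^2$ in $L^2$.
\end{theorem}

The same steps give the integrated version (Corollary 3.2 of \cite{FL}).

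\begin{corollary}
Let $0<a<b<T$. Suppose in addition that \eqref{cov} holds for every
$\tau\in[a,b]$, with the same $\gamma$ and $C_\gamma$ and with a remainder
that is uniform in $\tau$. Then \eqref{expansion} is uniform on $[a,b]$.
Consequently, it also holds for $\int_a^b\MSE_{\tau,n,h}\,d\tau$, with
$\E[\sigma_\tau^4]$ and $L(\tau)$ replaced by their integrals over $[a,b]$.
\end{corollary}

\begin{proof}
Fix a small $(r,s)$ with $C_\gamma(r,s)\ne0$. The left side of \eqref{cov} is
at most $4M^2$ in absolute value, so $L$ is bounded on $[a,b]$. Hence one
constant $c$ works in Lemma \ref{L1} for all $\tau\in[a,b]$, and the $O$
bounds above do not depend on $\tau$. Now let $\tau\in[a,b]$ vary arbitrarily
along a sequence with $h,\varepsilon\to0$. The differences
$q(x)-2\E[V_\tau^2]$ and $\Gamma_h(x,y)-L(\tau)C_\gamma(x,y)$ still tend to
zero pointwise. They are dominated by $(2+4T)M^2$ and $2c^2|xy|^{\gamma/2}$,
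respectively. Thus \eqref{expansion} holds along every such sequence, which is
the claimed uniformity.
\end{proof}

\subsection{The Approximated Optimal Bandwidth}

The two leading terms of \eqref{expansion} equal $a_1/(nh)+a_2h^\gamma$, with
\[
a_1=2T\,\E[\sigma_\tau^4]\int K^2(x)\,dx,\qquad
a_2=L(\tau)\iint K(x)K(y)C_\gamma(x,y)\,dx\,dy .
\]
The derivative in $h$ changes sign once, from negative to positive, when
$a_1,a_2>0$. This gives Proposition 3.1 of \cite{FL}.

\begin{proposition}\label{band}
If $a_1,a_2>0$, the approximated MSE is minimized at
$h_n=\big(a_1/(\gamma a_2n)\big)^{1/(\gamma+1)}$, and its minimum is
\[
\Big(1+\frac1\gamma\Big)\Big(\frac{a_1}{n}\Big)^{\gamma/(\gamma+1)}
(\gamma a_2)^{1/(\gamma+1)} .
\]
\end{proposition}

Since $h_n\to0$ and $nh_n\to\infty$, Theorem \ref{main} shows that the true
MSE at $h_n$ is asymptotically equivalent to this minimum.

\section{Kernel Selection for Brownian Type Volatilities}

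For completeness, we also recover Theorem 4.1 of \cite{FL}. The idea of
applying the Cauchy--Schwarz inequality to the tail integral of $K$ is theirs.
Working on both half-lines at once makes their preliminary symmetrization
unnecessary.

Let $\gamma=1$ and $C_1(x,y)=\min(|x|,|y|)1_{\{xy\ge0\}}$, with $L(\tau)>0$
and $\E[\sigma_\tau^4]>0$. By Proposition \ref{band}, the minimal approximated
MSE is $2\big(2T\,\E[\sigma_\tau^4]L(\tau)I(K)/n\big)^{1/2}$, where
\[
I(K)=\int K^2(x)\,dx\iint K(x)K(y)C_1(x,y)\,dx\,dy .
\]
Set $G(u)=\int_u^\infty K$ for $u>0$ and $G(u)=\int_{-\infty}^uK$ for $u<0$.
The number $C_1(x,y)\le|xy|^{1/2}$ is the length of the intersection of the
segments from $0$ to $x$ and from $0$ to $y$. Fubini's theorem therefore shows
that the double integral equals $\int G^2$. Let $p=G(0+)$, so that
$G(0-)=1-p$. Since $G'=-K$ on $(0,\infty)$ and $G'=K$ on $(-\infty,0)$ almost
everywhere,
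\[
\sqrt{I(K)}\ge\int K(u)G(u)\,du=\frac{p^2+(1-p)^2}{2}\ge\frac14 .
\]
Equality holds throughout exactly when $p=\frac12$ and $K=\lambda G$ almost
everywhere for some $\lambda>0$. Solving the resulting linear equation for $G$
on each half-line gives $G(u)=\frac12e^{-\lambda|u|}$. We have proved the
following.

\begin{theorem}
In the Brownian case, every kernel satisfying Assumption \ref{A4} has
$I(K)\ge1/16$. Equality holds if and only if
$K(x)=\frac\lambda2e^{-\lambda|x|}$ almost everywhere for some $\lambda>0$.
Hence, up to a scale absorbed by the bandwidth, the approximated MSE is
minimized by $K(x)=\frac12e^{-|x|}$, and the minimum is
$\big(T\,\E[\sigma_\tau^4]L(\tau)/(2n)\big)^{1/2}$.
\end{theorem}

\end{document}
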